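# Finite clusters of the interlacement vacant set in dimension three: multi-point connectivity, capacity and shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goswami, Rodriguez and Shulzhenko determined the exponential cost for two distant points of $\mathbb Z^3$ to lie in the same finite cluster of the vacant set of random interlacements. We determine this cost for general finite sets $A$, whose cardinality may be almost as large as their diameter. It is $(\sqrt u-\sqrt{u_*})^2$ times the least capacity of a connected set containing $A$. We also obtain Steiner tree asymptotics for all truncated $k$-point functions, the exact exponential tail of the capacity of a finite cluster, and a large deviation principle for its shape.

## 1. Introduction

Let $\mathbb P_u$ be the law of random interlacements on $\mathbb Z^3$ at level $u$ [18]. Its vacant set $\mathcal V$ satisfies $\mathbb P_u[K\subset\mathcal V]=e^{-u\operatorname{cap}(K)}$. Let $u_*$ be the percolation threshold of $\mathcal V$ and $\mathcal C$ the cluster of the origin. For finite nonempty $A\subset\mathbb Z^3$, put
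$$\tau_u(A)=\mathbb P_u[A\text{ is contained in one finite cluster of }\mathcal V],\qquad \kappa=(\sqrt u-\sqrt{u_*})^2 .$$

### Previous results

The best known result is that, for all $u>0$,
$$\log\tau_u(\{0,x\})=-\Big(\frac{\pi\kappa}{3}+o(1)\Big)\frac{|x|}{\log|x|}\qquad\text{as }|x|\to\infty. \tag{1.1}$$
The lower bound is the main result of Goswami, Rodriguez and Shulzhenko [12]. The upper bound is in their companion paper [11]; for $u>u_*$ see also Prévost [17]. These works build on the sharpness theorem [8] and on the one-arm asymptotics for the Gaussian free field in [10].

For three or more points, (1.1) gives an upper bound that involves only the diameter of $A$. The FKG inequality turns (1.1) into a multi-point lower bound when $u>u_*$, but it does not apply when $u<u_*$.

For level sets of the free field, Panagiotis and Severo [16] proved that the capacity of a finite cluster has an exponential tail, and left the optimal constant open. On the metric graph the law of this capacity is explicit [7]. Large deviations for the cluster shape are known for subcritical Bernoulli percolation [5, 13].

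### New results

Define
$$\Gamma(A)=\min\{\operatorname{cap}(K):K\supset A\text{ finite and connected}\}.$$

**Theorem 1 (connectivity).** Let $u>0$. As $\Gamma(A)\to\infty$, uniformly over finite sets $A$,
$$\log\tau_u(A)\le-(\kappa-o(1))\,\Gamma(A).$$
Uniformly over those $A$ with $\operatorname{cap}(A)\le\Gamma(A)/\log^2\Gamma(A)$,
$$\log\tau_u(A)=-(\kappa+o(1))\,\Gamma(A).$$

The condition holds for every set of large diameter $D$ with at most $cD/\log^3D$ points. Some condition is needed, since $\tau_u(A)=e^{-u\Gamma(A)}$ when $A$ is connected and $u>u_*$.

Let $\operatorname{St}(A)$ be the length of a Euclidean Steiner minimal tree of $A$.

**Theorem 2 (Steiner asymptotics).** Let $u>0$. If $\operatorname{St}(A)\to\infty$ and $|A|=o\big((\log\operatorname{St}(A))^{3/2}\big)$, then
$$\log\tau_u(A)=-\Big(\frac{\pi\kappa}{3}+o(1)\Big)\frac{\operatorname{St}(A)}{\log\operatorname{St}(A)}.$$
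For $u\ne u_*$, the statement is false if the $o$ in the hypothesis is replaced by $O$.

The case $|A|=2$ is (1.1).

**Theorem 3 (capacity).** For all $u>0$,
$$\lim_{t\to\infty}\frac1t\log\mathbb P_u[\,|\mathcal C|<\infty,\ \operatorname{cap}(\mathcal C)\ge t\,]=-\kappa .$$

Let $\mathcal K$ be the space of nonempty compact subsets of $\mathbb R^3$ with the Hausdorff metric, and let $\mathcal H^1$ denote length. Put $I(F)=\frac{\pi\kappa}3\mathcal H^1(F)$ if $F$ is connected and contains $0$, and $I(F)=\infty$ otherwise.

**Theorem 4 (shape).** Let $u\ne u_*$.

(a) The measures $\mathbb P_u[0<|\mathcal C|<\infty,\ \mathcal C/N\in\cdot\,]$ satisfy a large deviation principle on $\mathcal K$ with speed $N/\log N$ and good rate function $I$.

(b) Let $P\subset\mathbb R^3$ be finite, with $0\in P$ and $|P|\ge2$. Let $A_N$ be obtained by rounding $NP$ to the lattice. Conditionally on $A_N\subset\mathcal C$ and $|\mathcal C|<\infty$, the distance from $\mathcal C/N$ to the set of Steiner minimal trees of $P$ tends to $0$ in probability.

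In particular, a finite cluster joining two distant points is asymptotically a segment. Everything here concerns $d=3$. We do not improve the bound $\tau_u(\{0,x\})\ge e^{-C|x|}$ of [12] for $d\ge4$.

### Method

For the upper bound, we replace the coarse-graining of paths by a random sample from the equilibrium measure of the cluster. Small boxes around the sampled points keep almost all of the capacity, whatever the shape, and have negligible entropy. Random extraction of subsets that preserve capacity up to a constant appears in [3].

For the lower bound, we use tilted interlacements [15] and the non-monotone profile idea of [12]. Our profile is a function of the equilibrium potential, so it adapts to any geometry. The points of $A$ are attached to the cluster by deleting trajectories.

## 2. Preliminaries

We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for the $\ell^\infty$ lattice ball, and $K^r=\bigcup_{x\in K}B(x,r)$. The inner and outer vertex boundaries are $\partial K$ and $\partial^+K$. Paths are nearest-neighbour, while $*$-paths have steps of $\ell^\infty$-length one. Constants $c,C>0$ may change from line to line.

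### Potential theory

Let $P_x$ be the law of discrete-time simple random walk, $g$ its Green function, and $G\mu=\sum_yg(\cdot,y)\mu(y)$. Entrance, return and exit times are denoted by $H_K,\widetilde H_K,T_U$. Put $h_K(x)=P_x[H_K<\infty]$. Let $e_K$ be the equilibrium measure and $\bar e_K=e_K/\operatorname{cap}(K)$. Let $e_{K,U}(z)=P_z[T_U<\widetilde H_K]1_K(z)$, with total mass $\operatorname{cap}_U(K)$.

We use the Harnack inequality, the gradient estimate for harmonic functions, and the following standard facts [14]:
$$g(x,y)=\frac3{2\pi|x-y|}+O(|x-y|^{-2}),\qquad h_K=Ge_K,$$
$$\operatorname{cap}(B(0,r))\asymp\operatorname{cap}_{B(0,2r)}(B(0,r))\asymp r.$$
For a measure $\mu$ on $K$ and a finite measure $\mu'$ on $\mathbb Z^3$,
$$\frac{|\mu|}{\max_{\operatorname{supp}\mu}G\mu}\le\frac{|\mu|^2}{\langle\mu,G\mu\rangle}\le\operatorname{cap}(K)\le\frac{|\mu'|}{\min_KG\mu'}. \tag{2.1}$$
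In particular, a connected set $K$ of diameter $D\ge2$ satisfies
$$cD/\log D\le\operatorname{cap}(K)\le CD. \tag{2.2}$$

We need the following Beurling-type estimate.

**Lemma 2.1.** There is $\beta\in(0,1)$ with the following property. If $K$ is finite and connected, $\operatorname{cap}(K)\ge t\ge2$, $x\in K$ and $r\ge2$, then
$$\max_{B(x,r)}(1-h_K)\le C\Big(\frac{\log r}{\log t}\Big)^\beta,\qquad e_K(B(x,r))\le Cr\Big(\frac{\log r}{\log t}\Big)^\beta .$$

*Proof.* Let $r\le4^j\le ct$. By (2.2), $K\cap B(x,4^j)$ contains a path from $x$ to $\partial B(x,4^j)$, and this path has capacity at least $c4^j/j$. The Green function killed outside $B(x,4^{j+1})$ is at least $c4^{-j}$ between points of $B(x,4^j+1)$. By the last-exit formula, a walk started on $\partial^+B(x,4^j)$ therefore hits $K$ before leaving $B(x,4^{j+1})$ with probability at least $c/j$. Multiplying the factors $1-c/j$ gives the first bound.

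The Markov property at the exit from $B(x,2r)$ gives
$$e_K(B(x,r))\le\operatorname{cap}_{B(x,2r)}(K\cap B(x,r))\max_{B(x,2r+1)}(1-h_K),$$
which implies the second bound. ∎

### Percolation input

Fix an integer $\ell$. A *piece at $x$* is a connected subset of $\mathcal V\cap B(x,\ell)$ of diameter at least $\ell/5$. Call $x$ *$\ell$-good* if

- there is a piece at $x$, and
- any two connected subsets of $\mathcal V\cap B(x,2\ell)$ of diameter at least $\ell/5$ are connected in $\mathcal V\cap B(x,4\ell)$.

The definition immediately gives:

**(G)** If $y$ is $\ell$-good and $|x-y|\le1$, then all pieces at $x$ and at $y$ lie in one cluster.

Let $\mathsf D^-_\ell(x)$ be the event that $x$ is not $\ell$-good. Let $\mathsf D_\ell^+(x)$ be the event that $x$ is connected to $\partial B(x,\ell)$ in $\mathcal V$. Our only percolation input is the following.

**Theorem A** ([8, Theorem 1.2], [11, Theorem 1.1]). There is $\alpha\in(0,1)$ such that, for all $\ell\ge1$,
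$$\sup_{v\le w}\mathbb P_v[\mathsf D^-_\ell(0)]\le C(w)e^{-\ell^\alpha}\quad(w<u_*),\qquad \sup_{v\ge w}\mathbb P_v[\mathsf D^+_\ell(0)]\le C(w)e^{-\ell^\alpha}\quad(w>u_*).$$

The second bound and the existence of a piece come from [8], and are uniform in $v$ by monotonicity. Uniqueness, uniformly in $v\le w$, is the strong local uniqueness theorem of [11] at scale $2\ell$.

For finite connected $S$, let $\partial_{\rm ext}S$ be the set of sites of $\partial^+S$ joined to infinity by a path avoiding $S$. This set is $*$-connected [21], and its $\ell^\infty$-diameter is at least that of $S$.

## 3. Decoupling without monotonicity

Let $L\ge1$ and $R\ge C_0L$ be integers, where $C_0$ is a large absolute constant. Put
$$\zeta=L/R,\qquad B=B(0,L),\qquad U=B(0,R),\qquad\lambda=\operatorname{cap}_U(B)\asymp L.$$
Since $h_B\le C\zeta$ outside $U$, we have $(1-C\zeta)\lambda\le\operatorname{cap}(B)\le\lambda$.

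For $z\in B$ and $y\in\partial^+U$, let $q(z,y)=P_z[T_U<\widetilde H_B,\,X_{T_U}=y]$ and $\phi_y(x)=P_x[X_{T_U}=y]$. Then
$$q(z,y)=(1+O(\zeta))\,e_{B,U}(z)\,\phi_y(0). \tag{3.1}$$
Indeed, the Harnack and gradient estimates give $\phi_y=(1+O(\zeta))\phi_y(0)$ on $B(0,2L+1)$. Hence, for $x\in\partial^+B(0,2L)$,
$$P_x[T_U<H_B,X_{T_U}=y]=\phi_y(x)-E_x[\phi_y(X_{H_B});H_B<T_U]=\phi_y(0)\big(P_x[T_U<H_B]+O(\zeta)\big).$$
Here $P_x[T_U<H_B]\ge c$, so the error is multiplicative. The Markov property at the exit from $B(0,2L)$ gives (3.1).

Let $x_1,\dots,x_m$ have mutual $\ell^\infty$-distances at least $3R$. Put $B_i=x_i+B$, $U_i=x_i+U$, and $\Sigma_J=\bigcup_{i\in J}B_i$. An *excursion in $U_i$* is a maximal stretch of a trajectory that stays in $U_i$ and visits $B_i$. Let $N_i$ be the total number of these excursions.

Take a box $W$ containing all the $B(x_i,2R)$. From their entrance into $W$, the trajectories meeting $W$ are a Poisson number of independent walks started from $\bar e_W$. Let $\mathcal F$ be generated by these walks after each excursion has been replaced by a mark. The $N_i$ are $\mathcal F$-measurable. Conditioning on the endpoints of excursions in this way is in the spirit of [1].

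**Lemma 3.1.** Given $\mathcal F$, the excursions are independent. Choose $n$ of the excursions in $U_i$ in an $\mathcal F$-measurable way, and let $V$ be the set of sites of $B_i$ that they do not visit. Then
$$\mathbb P_u[V\in\cdot\mid\mathcal F]\le C\sqrt{n+1}\;e^{C\zeta n}\;\mathbb P_{n/\lambda}[\mathcal V\cap B_i\in\cdot\,],$$
with absolute constants. The same holds if the walks follow any transient nearest-neighbour Markov chain that moves as simple random walk from the sites of each $B(x_i,R+1)$.

*Proof.* The weight of a path is a product over its steps. So, given $\mathcal F$, the excursions are independent. Each has law proportional to $6^{-\text{length}}$ among the excursions with the given preceding and following sites $y,y'\in\partial^+U_i$.

Translate so that $x_i=0$. The *core* of an excursion is its part $\gamma$ from its first visit $z$ to $B$ until its last visit $z'$. The conditional law of the core is proportional to $q(z,y)6^{-|\gamma|}q(z',y')$. By (3.1), it has density $1+O(\zeta)$ with respect to the probability measure
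$$\nu(\gamma)\propto e_{B,U}(z)\,6^{-|\gamma|}\,e_{B,U}(z'),$$
which does not depend on $y,y'$. Thus the joint conditional law of $n$ cores has density $e^{O(\zeta n)}$ with respect to $\nu^{\otimes n}$.

This also applies under $\mathbb P_{n/\lambda}[\,\cdot\mid N_i=n]$. It therefore suffices to show that
$$\mathbb P_{n/\lambda}[N_i=n]\ge c(n+1)^{-1/2}e^{-C\zeta n}.$$
At level $n/\lambda$, the number of trajectories meeting $B$ is Poisson with mean in $[(1-C\zeta)n,n]$. Each of them independently makes exactly one excursion with probability at least $1-C\zeta$. Stirling's formula concludes the proof. ∎

The next lemma is a version of Sznitman's occupation-time bounds [19].

**Lemma 3.2.** Let $\Sigma=\bigcup_iB_i$. If $0<u<w$, then
$$\mathbb P_u[N_i\ge w\lambda\text{ for all }i]\le\exp\big\{-(1-C\zeta)(\sqrt u-\sqrt w)^2\operatorname{cap}(\Sigma)\big\},$$
with $C$ absolute. If $0<w<u$, the same bound holds for $\mathbb P_u[N_i\le w\lambda\text{ for all }i]$.

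*Proof.* Put $a_i=e_\Sigma(B_i)/\lambda$. Decompose $e_\Sigma(z)$ at the exit from $U_i$ and use (3.1). This shows that on $B_i$ the measure $e_\Sigma$ is proportional to $e_{B_i,U_i}$ up to a factor $1+O(\zeta)$. Hence
$$a_i\,e_{B_i,U_i}\le b\,e_\Sigma\ \text{ on }B_i,\qquad b=1+C\zeta .$$

For a walk started in $\Sigma$, let $Z$ be the sum of the weights $a_i$ of its excursions, including the initial one. Counting each excursion at its last visit to $B_i$ gives
$$E_yZ=\sum_ia_i\,Ge_{B_i,U_i}(y)\le b,\qquad E_{\bar e_\Sigma}Z=\frac{\sum_ia_i\lambda}{\operatorname{cap}(\Sigma)}=1 .$$

Start the walk from $\bar e_\Sigma$, and put $\Phi(s)=E(Z-s)_+$ for $s\ge0$. Add the weight of each excursion at its first visit to $\Sigma$, and stop when the running sum first exceeds $s$. The strong Markov property gives $\Phi(s)\le bP[Z>s]$, which equals $-b\Phi'(s)$ for almost every $s$. Hence $\Phi(s)\le e^{-s/b}$. For every real $\xi<1/b$, it follows that
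$$Ee^{\xi Z}-1=\xi+\xi^2\int_0^\infty e^{\xi s}\Phi(s)\,ds\le\frac\xi{1-b\xi}.$$

The variable $\sum a_iN_i$ is a sum of a Poisson$(u\operatorname{cap}(\Sigma))$ number of independent copies of $Z$. Also $\sum a_iw\lambda=w\operatorname{cap}(\Sigma)$. Choose $\xi$ with $1-b\xi=\sqrt{u/w}$, so that $\xi$ has the sign of $w-u$. In both cases, Chernoff's bound gives
$$\exp\Big\{\operatorname{cap}(\Sigma)\Big(\frac{u\xi}{1-b\xi}-w\xi\Big)\Big\}=\exp\big\{-b^{-1}(\sqrt u-\sqrt w)^2\operatorname{cap}(\Sigma)\big\}.\qquad∎$$

**Proposition 3.3.** Let $w>0$ and $\delta\in(0,1)$. Let $\mathsf E$ be an event depending only on $\mathcal V\cap B$, with translates $\mathsf E(x)$. Assume one of the following:

- $0\le u<w$ and $p=\sup_{v\le w}\mathbb P_v[\mathsf E]$;
- $u>w$, $\mathsf E$ is increasing in $\mathcal V$, and $p=\mathbb P_w[\mathsf E]$.

Then, with $C$ depending only on $w$,
$$\mathbb P_u\Big[\bigcap_{i=1}^m\mathsf E(x_i)\Big]\le\big(C\sqrt L\,e^{CL^2/R}p\big)^{\delta m}+2^m\exp\Big\{-(1-C\zeta)(\sqrt u-\sqrt w)^2\min_{|J|\ge(1-\delta)m}\operatorname{cap}(\Sigma_J)\Big\}.$$

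*Proof.* Call $i$ regular if $N_i<w\lambda$ in the first case, and if $N_i>w\lambda$ in the second. By Lemma 3.2 and a union bound, the second term bounds the probability that fewer than $\delta m$ indices are regular. If $u=0$, all indices are regular.

For regular $i$, Lemma 3.1 gives
$$\mathbb P_u[\mathsf E(x_i)\mid\mathcal F]\le C\sqrt Le^{CL^2/R}p.$$
In the first case we apply it to all $N_i$ excursions. In the second we apply it to the first $\lceil w\lambda\rceil$ of them and use monotonicity. Conditional independence then gives the first term. ∎

## 4. The upper bound

Put $\theta=\beta/20$. Given $L$, let $\ell=\lfloor L^\theta\rfloor$. Let $\mathsf F^\pm_L(x)$ be the event that some $*$-path from $x$ to $\partial B(x,\lfloor L/2\rfloor)$ consists of sites $y$ at which $\mathsf D^\pm_\ell(y)$ occurs. For large $L$ these events depend only on $\mathcal V\cap B(x,L)$. The event $\mathsf F_L^+(x)$ is increasing in $\mathcal V$.

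**Lemma 4.1.** For $w<u_*$ and all large $L$,
$$\sup_{v\le w}\mathbb P_v[\mathsf F^-_L(0)]\le\exp(-L^{1-2\theta}).$$
For $w>u_*$, the same bound holds for $\mathbb P_w[\mathsf F^+_L(0)]$.

*Proof.* Put $L_1=4\ell$, $R_1=L_1^2$ and $m=\lfloor L/(7R_1)\rfloor$. The $*$-path contains sites $x_1,\dots,x_m$ with $|x_i|_\infty=3iR_1$. There are at most $L^{Cm}$ choices for them.

Let $B_i=B(x_i,L_1)$. On $\Sigma_J$, the measure $\sum_{i\in J}\bar e_{B_i}$ has potential at most $C/L_1+C(\log L)/R_1\le C/L_1$. By (2.1), $\operatorname{cap}(\Sigma_J)\ge c|J|L_1$.

Apply Proposition 3.3 to $\mathsf D_\ell^\pm$, with scales $L_1,R_1$, with $\delta=1/2$, and with a fixed threshold strictly between $w$ and $u_*$. By Theorem A, the probability in question is at most
$$L^{Cm}\big[(C\sqrt\ell\,e^{-\ell^\alpha})^{m/2}+2^me^{-cm\ell}\big]\le e^{-cm\ell^\alpha},$$
with constants depending only on $w$. Finally, $m\ell^\alpha\ge cL^{1-2\theta+\alpha\theta}$. ∎

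For large $t$, set
$$L=\lceil\log^2t\rceil,\qquad\chi=(\log t)^{\beta/4},\qquad R=\lceil\chi L\rceil,\qquad M=\lceil\chi t/L\rceil. \tag{4.1}$$

**Lemma 4.2 (sampling).** Let $\delta\in(0,1/10)$ and $t\ge t_0(\delta)$. Let $S$ be finite and connected, with $\operatorname{cap}(S)\ge t$. Then there are points $x_1,\dots,x_m\in\operatorname{supp}e_S$, with $(1-\delta)M\le m\le M$ and mutual $\ell^\infty$-distances at least $3R$, such that
$$\operatorname{cap}(\Sigma_J)\ge(1-6\delta)t\qquad\text{whenever }|J|\ge(1-\delta)m .$$

*Proof.* Sample $Y_1,\dots,Y_M$ independently from $\bar e_S$. Call $i$ isolated if no $Y_j$ with $j\ne i$ lies in $B(Y_i,3R)$. By Lemma 2.1, a given index fails to be isolated with probability at most
$$\frac{CMR}t\Big(\frac{\log R}{\log t}\Big)^\beta\le C\chi^2\Big(\frac{\log\log t}{\log t}\Big)^\beta=o(1).$$
So at least $(1-\delta)M$ indices are isolated with probability $1-o(1)$.

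Moreover, $E\,g(Y_1,Y_2)=1/\operatorname{cap}(S)\le1/t$. By Markov's inequality,
$$\sum_{i\ne j}g(Y_i,Y_j)\le(1+\delta)M^2/t$$
with probability at least $\delta/(1+\delta)$.

Fix a sample with both properties, and let $x_1,\dots,x_m$ be its isolated points. Since $R/L\to\infty$, the measure $\mu=\sum_{i\in J}\bar e_{B_i}$ satisfies
$$\langle\mu,G\mu\rangle\le\frac{CM}L+(1+o(1))\sum_{i\ne j}g(x_i,x_j)\le(1+\delta+o(1))\frac{M^2}t .$$
Its mass is at least $(1-\delta)^2M$, so (2.1) gives the claim. All errors are uniform in $S$. ∎

**Proposition 4.3.** For all $u>0$, as $t\to\infty$,
$$\mathbb P_u[|\mathcal C|<\infty,\ \operatorname{cap}(\mathcal C)\ge t]\le e^{-(\kappa-o(1))t}.$$

*Proof.* We may assume $u\ne u_*$. By summation, it suffices to bound the probability that $\mathcal C$ is finite and $t\le\operatorname{cap}(\mathcal C)<t+1$. On this event, (2.2) gives $ct\le\operatorname{diam}\mathcal C\le Ct\log t$.

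Use the scales (4.1) and $\ell=\lfloor L^\theta\rfloor$. Write $\mathsf F=\mathsf F_L^+$ if $u>u_*$, and $\mathsf F=\mathsf F^-_L$ if $u<u_*$.

*Claim.* On this event there is a connected set $S$ with $\mathcal C\subset S\subset B(0,t^2)$ such that $\mathsf F(y)$ occurs for every $y\in\operatorname{supp}e_S$.

If $u>u_*$, take $S=\mathcal C$. If $u<u_*$, consider the set of sites $x$ such that $\mathcal C$ contains a piece at $x$. It contains $\mathcal C$ and is contained in $\mathcal C^\ell$. Let $S_0$ be its connected component containing $\mathcal C$. By (G), no site of $\partial^+S_0$ is $\ell$-good. Since $\partial_{\rm ext}S_0$ is $*$-connected with diameter at least $ct$, the event $\mathsf F(y)$ occurs at each of its sites.

Take $S=S_0\cup\partial_{\rm ext}S_0$. A walk from $S_0$ must visit $\partial_{\rm ext}S_0$ to escape to infinity, so $e_S$ is supported on $\partial_{\rm ext}S_0$. This proves the claim.

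Consequently, $\bigcap_i\mathsf F(x_i)$ occurs for some family $(x_i)$ in $B(0,t^2)$ with the cardinality, separation and capacity properties of Lemma 4.2. The number of such families is at most $e^{CM\log t}=e^{o(t)}$.

Fix one family and a level $w$ strictly between $u$ and $u_*$, and apply Proposition 3.3. Lemma 4.1 gives $p\le\exp(-L^{1-\beta/10})$, while $L^2/R\le CL^{1-\beta/8}$. The first term in Proposition 3.3 is therefore at most
$$\exp(-c\delta ML^{1-\beta/10})\le\exp\big(-c\delta t(\log t)^{\beta/20}\big).$$
The second term is at most $\exp\{-(1-6\delta-o(1))(\sqrt u-\sqrt w)^2t\}$. Sum over the families, and then let $\delta\to0$ and $w\to u_*$. ∎

The lower bound will use the following crude consequence.

**Lemma 4.4.** For $0<v<u_*$ and all large $r$,
$$\mathbb P_v[B(0,r)\text{ meets no infinite cluster}]\le\exp(-r^{4/5}).$$

*Proof.* Put $L=\lfloor r/4\rfloor$ and $\ell=\lfloor L^\theta\rfloor$. Let $S_0$ be the component of the origin in $B(0,L)\cup\{\ell\text{-good sites}\}$.

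If $S_0\subset B(0,2L)$, then $\mathsf F^-_L(y)$ occurs at the sites $y\in\partial_{\rm ext}S_0$, which lie in $B(0,r)$.

Otherwise, a path of good sites joins $\partial B(0,L+1)$ to $\partial B(0,2L)$. By (G), some cluster of diameter at least $L/2$ meets $B(0,r)$. If this cluster is finite, it has capacity at least $cr/\log r$.

By Lemma 4.1 and Proposition 4.3, the probability is at most $Cr^3(e^{-cr^{1-2\theta}}+e^{-cr/\log r})$. Since $1-2\theta>9/10$, the lemma follows. ∎

## 5. The lower bound

**Proposition 5.1.** There is an absolute constant $C_1$ with the following property. Let $u,\varepsilon>0$. Let $K$ be finite and connected, with $t=\operatorname{cap}(K)\ge t_0(u,\varepsilon)$. Let $\emptyset\ne A\subset K$ satisfy $\operatorname{cap}(A)\le t/\log^2t$. Then
$$\mathbb P_u\big[\text{some cluster contains }A\text{ and is contained in }K^{C_1t}\big]\ge e^{-(\kappa+\varepsilon)t}.$$

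*Proof.* All limits are as $t\to\infty$, uniformly in $K$ and $A$. Set
$$r=\lceil(\log t)^{3/2}\rceil,\qquad\ell=\lceil(\log t)^{2/\alpha}\rceil,\qquad L=4\ell,\qquad R=L^2 .$$

**Step 1: the potential.** Let $D=A^r$. Since $h_A\ge c/r$ on $D$, (2.1) gives
$$\operatorname{cap}(D)\le Cr\operatorname{cap}(A)\le Ct(\log t)^{-1/2}.$$
Define
$$K'=K\cup\{h_D\ge(\log t)^{-1/4}\},\qquad h=h_{K'},\qquad\Lambda=\{h\ge1/2\}.$$
By the maximum principle, each component of the set added to $K$ meets $D$. Hence $K'$ is connected. By (2.1) and subadditivity,
$$t\le\operatorname{cap}(K')\le t+(\log t)^{1/4}\operatorname{cap}(D)=(1+o(1))t .$$

The bound $h_S(x)\le C\operatorname{cap}(S)/\operatorname{dist}(x,S)$ gives $K'\subset K^t$ and $\Lambda\subset K^{C_1t}$. By (2.2), $|\Lambda|\le t^4$. Furthermore,
$$\sup_x\ \max_{y\in B(x,R+2)}|h(y)-h(x)|\to0. \tag{5.1}$$
For $x\in(K')^{R^2}$, this follows from Lemma 2.1. For other $x$, the function $h$ is harmonic in $B(x,R^2)$ and the gradient estimate applies.

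**Step 2: the profile.** Fix $0<\delta<\min(1/10,\sqrt{u_*}/2)$, and put $v_\pm=(\sqrt{u_*}\pm\delta)^2$. Let $\psi$ be the continuous function on $[0,1]$ with
$$\psi=\sqrt u\ \text{ on }[0,\delta],\qquad\psi=\sqrt{v_+}\ \text{ on }[1-3\delta,1-2\delta],\qquad\psi=\sqrt{v_-}\ \text{ on }[1-\delta,1],$$
and affine on the two remaining intervals. Put $f=\psi\circ h$ and
$$\mathcal E(f)=\frac16\sum_{\text{edges }xy}(f(x)-f(y))^2.$$

For $s\in(0,1)$, summing the discrete Laplacian of $h$ over $\{h>s\}$ gives
$$\frac16\sum_{x\sim y,\ h(x)>s\ge h(y)}(h(x)-h(y))=\operatorname{cap}(K').$$
On an edge with $h(x)>h(y)$, Cauchy–Schwarz gives $(f(x)-f(y))^2\le(h(x)-h(y))\int_{h(y)}^{h(x)}\psi'^2$. Therefore
$$\mathcal E(f)\le\operatorname{cap}(K')\int_0^1\psi'^2=\operatorname{cap}(K')\Big(\frac{(\sqrt{v_+}-\sqrt u)^2}{1-4\delta}+4\delta\Big). \tag{5.2}$$
We fix $\delta$ so small that the last bracket is at most $\kappa+\varepsilon/2$.

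**Step 3: the tilted measure.** Let $\widetilde{\mathbb P}$ be the law of interlacements at level one for the conductances $f(x)f(y)/6$ [20]. Tildes denote quantities for these conductances. Let $\bar f(x)$ be the average of $f$ over the neighbours of $x$. Let $W$ be a box containing the $2R$-neighbourhood of $\{h\ge\delta\}$.

Under both $\mathbb P_u$ and $\widetilde{\mathbb P}$, the trajectories meeting $W$, followed from their entrance, form a Poisson process $\omega$ of paths with starting intensity $ue_W$. The likelihood ratio of one path is
$$\prod_{n\ge0}\frac{f(X_{n+1})}{\bar f(X_n)}=\prod_{n\ge0}\frac{f(X_n)}{\bar f(X_n)},$$
because $f(X_n)=\sqrt u$ for $n=0$ and for all large $n$. Under $\widetilde{\mathbb P}$, the mean total number of visits to $x\in W$ is the total conductance $f(x)\bar f(x)$ at $x$. Using $\log z\le z-1$, the relative entropy of the tilted law of $\omega$ is
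$$H=\sum_xf\bar f\log(f/\bar f)\le\sum_xf(f-\bar f)=\mathcal E(f). \tag{5.3}$$

The conductances are bounded above and below in terms of $u$ only. The Gaussian heat kernel bounds [6] therefore give $\tilde g\asymp g$. For finite $S$, the function $\widetilde Ge_S$ is nonnegative, superharmonic for the tilted walk, and at least $c$ on $S$. Consequently,
$$\tilde h_S\le C\,\widetilde Ge_S\le C\,h_S. \tag{5.4}$$

**Step 4: local behaviour under $\widetilde{\mathbb P}$.** Let $\mathcal V'\supset\mathcal V\cup D$ be the vacant set of the trajectories that avoid $D$. Define the shell
$$\mathcal S=\{x:\ |h(x)-(1-5\delta/2)|\le\delta/4\}\subset\Lambda .$$
Fix levels $v_-<w_-<u_*<w_+<v_+$.

For $x\in K\cup\mathcal S$, use the notation of Section 3 with the single centre $x$, writing $B=B(x,L)$ and $U=B(x,R)$. By (5.1), $f^2$ is a constant $v$ on $B(x,R+2)$. Here $v=v_-$ if $x\in K$, and $v=v_+$ if $x\in\mathcal S$. So Lemma 3.1 applies under $\widetilde{\mathbb P}$, with $\zeta=1/L$.

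By (5.4), $\tilde h_B\le C/L$ outside $U$. The number of trajectories meeting $B$ is therefore Poisson with mean $\widetilde{\operatorname{cap}}(B)=(v+o(1))\lambda$. After each excursion, a trajectory makes another one with conditional probability at most $C/L$.

*Suppose $x\in K$.* By Chernoff's bound, there are at most $w_-\lambda$ excursions, except with probability $e^{-cL}$. Lemma 3.1, Theorem A and Lemma 4.4 at level $w_-$ give
$$\begin{aligned}&\widetilde{\mathbb P}\big[x\text{ is not }\ell\text{-good, or }B(x,r)\not\leftrightarrow\partial B(x,\ell)\text{ in }\mathcal V\big]\\&\qquad\le e^{-cL}+C\sqrt L\,\big(e^{-\ell^\alpha}+e^{-r^{4/5}}\big)=o(t^{-4}).\end{aligned} \tag{5.5}$$

*Suppose $x\in\mathcal S$.* Then $U\cap K'=\emptyset$ by (5.1). Hence (5.4) gives $\tilde h_D\le C(\log t)^{-1/4}$ on $B$. The trajectories that visit $D$ after $B$ thus have intensity $o(L)$. By time-reversal invariance, so do those that visit $D$ before $B$.

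The number of trajectories that meet $B$ and avoid $D$ is therefore Poisson with mean $(v_++o(1))\lambda$. Except with probability $e^{-cL}$, they make at least $\lceil w_+\lambda\rceil$ excursions. Since $D\cap U=\emptyset$, selecting the first $\lceil w_+\lambda\rceil$ of these excursions is an $\mathcal F$-measurable choice. Lemma 3.1 and Theorem A give
$$\widetilde{\mathbb P}[x\leftrightarrow\partial B(x,\ell)\text{ in }\mathcal V']\le e^{-cL}+C\sqrt L\,e^{-\ell^\alpha}=o(t^{-4}). \tag{5.6}$$

**Step 5: conclusion.** Let $\mathsf E$ be the event that some cluster of $\mathcal V'$ contains $A$ and is contained in $\Lambda$. It is determined by $\omega$. Since $|\Lambda|\le t^4$, with $\widetilde{\mathbb P}$-probability $1-o(1)$ none of the events in (5.5) and (5.6) occurs. We check that $\mathsf E$ then holds.

By (G) and the connectedness of $K$, all pieces at sites of $K$ lie in one cluster of $\mathcal V$. For $a\in A$, a vacant path from $B(a,r)$ to $\partial B(a,\ell)$ provides a piece at $a$ that meets $B(a,r)\subset\mathcal V'$. So $A$ lies in one cluster of $\mathcal V'$.

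By (5.1), any path from $A$ to $\Lambda^c$ passes through some $x\in\mathcal S$, and $B(x,\ell)\cap A=\emptyset$. Such a path cannot lie in $\mathcal V'$, since the event in (5.6) does not occur. Hence $\widetilde{\mathbb P}[\mathsf E]\to1$.

The entropy inequality, together with (5.2) and (5.3), yields
$$\log\mathbb P_u[\mathsf E]\ge\log\widetilde{\mathbb P}[\mathsf E]-\frac{H+e^{-1}}{\widetilde{\mathbb P}[\mathsf E]}\ge-(\kappa+\varepsilon/2+o(1))\,t .$$
The event $\mathsf E$ depends only on the trajectories that avoid $D$. Under $\mathbb P_u$ it is therefore independent of $\{D\subset\mathcal V\}$, which has probability $e^{-u\operatorname{cap}(D)}=e^{-o(t)}$. On the intersection of the two events we have $\mathcal V=\mathcal V'$, and the proposition follows. ∎

## 6. Capacity and length

A *network* is a connected finite union of segments in $\mathbb R^3$. Its length is the sum of their lengths. We use three classical facts.

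- A Steiner minimal tree of $k$ points is a network with at most $2k$ segments [9]. It minimises $\mathcal H^1$ among compact connected sets containing the points.
- The compact connected sets that contain $0$ and have $\mathcal H^1\le\gamma$ form a compact subset of $\mathcal K$. This follows from the theorems of Blaschke and Gołąb [2, Chapter 4].
- A compact connected set $F\ni0$ of finite length is a Hausdorff limit of networks that contain $0$ and have length at most $\mathcal H^1(F)$. To see this, join a finite net by a tree of arcs in $F$ and inscribe polygons in the arcs.

**Lemma 6.1.** Let $T$ be a network of length $\sigma\to\infty$ with $o(\log^2\sigma)$ segments. Then $K(T)=\{x\in\mathbb Z^3:\operatorname{dist}_\infty(x,T)\le1\}$ is connected, and
$$\operatorname{cap}(K(T))\le(1+o(1))\frac{\pi\sigma}{3\log\sigma}.$$

*Proof.* For $p\in T$, the sites within $\ell^\infty$-distance $1$ of $p$ form a lattice box. These boxes intersect for nearby points $p$, so $K(T)$ is connected.

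Extend each segment by $b=\sigma/\log^2\sigma$ at both ends. Place unit masses at unit spacing along each extended segment, and round their positions to the lattice. The resulting measure $\mu$ has mass $(1+o(1))\sigma$. For $x\in K(T)$ and each $1\le j\le b-1$, a segment near $x$ contributes two masses at distance $j+O(1)$ from $x$. So $G\mu\ge\frac3\pi\log b-C$ on $K(T)$. Apply (2.1). ∎

The converse uses a tree skeleton, as in Ornstein–Zernike theory [4].

**Lemma 6.2.** Let $K$ be finite and connected, let $x_0\in K$, and let $\rho\ge s\ge1$ be integers. There are $n\ge0$ and $x_1,\dots,x_n\in K$ such that:

1. each $x_j$ with $j\ge1$ is within distance $\rho+s+1$ of an earlier point;
2. each point of $K$ is within distance $4\rho$ of $\{x_0,\dots,x_n\}$;
3. for every $1\le m\le n$,
$$\operatorname{cap}(K)\ge\frac{m\rho}{\frac3\pi\log\rho+C(\rho/s+m^{2/3})}.$$

*Proof.* Suppose $x_0,\dots,x_{j-1}$ have been chosen. Let $O$ be the union of the closed Euclidean balls of radius $\rho+s$ around them. If property 2 holds, stop. Otherwise, take $y\in K$ at distance more than $4\rho$ from all of them.

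Follow a path in $K$ from $y$ to $x_0$, and let $x_j$ be its last site before it first enters $O$. Then $x_j$ satisfies property 1, and $|y-x_j|>\rho$. Let $\gamma_j$ be this path traced backwards from $x_j$, until just before it leaves the closed ball of radius $\rho$ around $x_j$.

The points $x_j$ are $\rho$-separated, so the construction stops. Since $\gamma_j$ avoids $O$, the paths $\gamma_j$ are at mutual distance at least $s$.

The endpoints of $\gamma_j$ are more than $\rho-1$ apart. Let $e$ be the unit vector from $x_j$ towards the other endpoint. For each $i=0,\dots,\rho-1$, choose a site $z\in\gamma_j$ with $\langle z-x_j,e\rangle\in[i,i+1)$. Let $\mu$ be the counting measure on the $m\rho$ sites chosen from $\gamma_1,\dots,\gamma_m$. At a chosen site of $\gamma_j$, the potential $G\mu$ has three contributions.

- The sites of $\gamma_j$ contribute at most $\frac3\pi\log\rho+C$, because those indexed by $i$ and $i'$ are at least $|i-i'|-1$ apart.
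- The boundedly many other paths with $|x_{j'}-x_j|\le4\rho$ contribute at most $C\rho/s$.
- The remaining paths contribute at most $\sum_{j'}C\rho/|x_{j'}-x_j|\le Cm^{2/3}$, because the centres are $\rho$-separated in $\mathbb R^3$.

Now apply (2.1). ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** Translate so that $0\in A$. A finite cluster containing $A$ has capacity at least $\Gamma(A)$, so Proposition 4.3 gives the upper bound. For the lower bound, apply Proposition 5.1 to a connected set $K\supset A$ of capacity $\Gamma(A)$. ∎

**Proof of Theorem 2.** Write $\sigma=\operatorname{St}(A)$ and $k=|A|$. We show that
$$\Gamma(A)=(1+o(1))\frac{\pi\sigma}{3\log\sigma}. \tag{7.1}$$
Since $\operatorname{cap}(A)\le k$, the asymptotics then follow from Theorem 1.

Lemma 6.1, applied to a Steiner minimal tree, gives the upper bound in (7.1). For the lower bound, choose integers $Q$ with $k=o(Q)$ and $Q=o((\log\sigma)^{3/2})$. Apply Lemma 6.2 to a finite connected set $K\supset A$, with $\rho=\lceil\sigma/Q\rceil$ and $s=\lceil\rho/\sqrt{\log\sigma}\rceil$.

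Properties 1 and 2 produce a network containing $A$, so
$$\sigma\le n(\rho+s+1)+4k\rho .$$
Hence $n\ge(1-o(1))Q$. Property 3 with $m=\min(n,Q)$ gives the lower bound in (7.1), since $\rho/s+m^{2/3}=o(\log\sigma)$.

For the last assertion, let $A$ be a cubic grid of $j^3$ points with spacing $\lfloor N/j\rfloor$, where $j=\lceil b\sqrt{\log N}\rceil$ and $b$ is fixed. Then $\operatorname{St}(A)\asymp Nj^2$. So $|A|=O((\log\operatorname{St}(A))^{3/2})$ and $\operatorname{St}(A)/\log\operatorname{St}(A)\ge cb^2N$.

On the other hand, $cN/\log N\le\Gamma(A)\le CN$. Theorem 1 therefore gives $-\log\tau_u(A)\le C\kappa N$ for large $N$, with $C$ independent of $b$. The Steiner formula thus fails when $b$ is large. ∎

**Proof of Theorem 3.** The upper bound is Proposition 4.3. By (7.1), we can choose $x=x(t)$ with $t\le\Gamma(\{0,x\})=(1+o(1))t$. The probability in Theorem 3 is at least $\tau_u(\{0,x\})$, and Theorem 1 applies. ∎

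**Proof of Theorem 4.** The level sets of $I$ are compact by the second fact recalled in Section 6.

*Upper bound in (a).* Suppose that, along a sequence $N\to\infty$, finite connected sets $K_N\ni0$ satisfy $\operatorname{cap}(K_N)\le\frac\pi3\gamma N/\log N$. Apply Lemma 6.2 with $x_0=0$, $\rho=\lceil N/\log N\rceil$ and $s=\lceil\rho/\sqrt{\log N}\rceil$.

Property 3 with $m=\min(n,\lceil(\gamma+1)\log N\rceil)$ gives $m\rho\le(\gamma+o(1))N$. This forces $m=n$ for large $N$. Join each $x_j$ to an earlier point as in property 1. The resulting network contains $0$, has length at most $(\gamma+o(1))N$, and is at Hausdorff distance $o(N)$ from $K_N$. Hence a subsequence of $K_N/N$ converges to a compact connected set $F\ni0$ with $\mathcal H^1(F)\le\gamma$.

Now let $\mathcal A\subset\mathcal K$ be closed, and let $0<\frac{\pi\kappa}3\gamma<\inf_{\mathcal A}I$. By the preceding argument, for large $N$ every finite connected $K\ni0$ with $K/N\in\mathcal A$ has capacity at least $\frac\pi3\gamma N/\log N$. Proposition 4.3 gives the upper bound.

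*Lower bound in (a).* Let $\mathcal A$ be open, let $F\in\mathcal A$ have $I(F)<\infty$, and let $\varepsilon>0$. Choose a network $T\in\mathcal A$ that contains $0$ and has length in $(0,\mathcal H^1(F)+\varepsilon]$. Choose a finite $\eta$-net of $T$ that contains $0$. Let $A\subset K(NT)$ be this net, dilated by $N$ and rounded to the lattice.

Put $t=\operatorname{cap}(K(NT))$. Then $t\to\infty$, while $\operatorname{cap}(A)$ stays bounded. By Lemma 6.1,
$$t\le\frac\pi3\big(\mathcal H^1(F)+\varepsilon+o(1)\big)\frac N{\log N}=o(N).$$
On the event of Proposition 5.1, $\mathcal C/N$ is thus within distance $\eta+o(1)$ of $T$. It belongs to $\mathcal A$ if $\eta$ is small and $N$ is large. Letting $\varepsilon\to0$ gives the lower bound.

*Proof of (b).* Fix $\varepsilon>0$. For $\eta\ge0$, let $\mathcal A_\eta$ consist of the sets $F\in\mathcal K$ that come within distance $\eta$ of every point of $P$ and are at Hausdorff distance at least $\varepsilon$ from every Steiner minimal tree of $P$.

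The sets $\mathcal A_\eta$ are closed and decrease to $\mathcal A_0$ as $\eta\downarrow0$. Since $I$ is good,
$$\lim_{\eta\downarrow0}\ \inf_{\mathcal A_\eta}I=\inf_{\mathcal A_0}I>\frac{\pi\kappa}3\operatorname{St}(P).$$
By Theorem 2, the conditioning event has probability
$$\exp\Big\{-\Big(\frac{\pi\kappa}3\operatorname{St}(P)+o(1)\Big)\frac N{\log N}\Big\}.$$
On this event $\mathcal C/N$ comes within $O(1/N)$ of every point of $P$. Applying the upper bound in (a) to $\mathcal A_\eta$ with $\eta$ small proves (b). ∎
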